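\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\iiPoms}{\mathsf{iiPoms}}
\newcommand{\evord}{\dashrightarrow}
\newcommand{\subsu}{\sqsubseteq}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Te}{\mathsf{Te}}
\newcommand{\half}{\tfrac12}
\newcommand{\res}{\backslash}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\Aut}{\mathcal A}
\newcommand{\loset}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\title{B\"uchi and McNaughton--Papert Theorems for Higher-Dimensional Automata over Finite and Infinite Pomsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{B\"uchi and McNaughton--Papert Theorems for HDAs}
\institute{}

\begin{document}
\maketitle

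\begin{abstract}
Amrane, Bazille, Fahrenberg and Fortin showed that a set of finite interval pomsets is accepted by a higher-dimensional automaton (HDA) exactly when it is MSO-definable, has bounded width and is closed under subsumption. We extend their theorem to infinite pomsets, where B\"uchi and Muller acceptance differ and neither guarantees closure under subsumption. Each of the two classes is characterised by MSO-definability, bounded width and one explicit closure property. On subsumption-closed sets the classes coincide. Such a set of bounded width is first-order definable if and only if an aperiodic HDA accepts it, which is new already for finite pomsets. We also show that one existential set quantifier suffices, and that at fixed width the subsumption closure of an MSO property has a definition of linear size.
\end{abstract}

\section{Introduction}

Two classical theorems describe finite automata in logical terms. By the work of B\"uchi, Elgot and Trakhtenbrot, they have the power of monadic second-order logic (MSO), on finite and on infinite words \cite{Buchi60,Elgot,Trakh,Buchi62}. By the work of Sch\"utzenberger, McNaughton and Papert, the automata which cannot count modulo an integer have the power of first-order logic (FO) \cite{Schutz,MP}. Results of this kind are also known for some models of non-terminating concurrent systems, such as infinite traces \cite{EM} and infinite series-parallel pomsets \cite{Kuske}.

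\emph{Higher-dimensional automata} (HDAs) \cite{Pratt,vG} model systems whose events have a duration. Their executions are interval pomsets with interfaces, or \emph{ipomsets} \cite{FJSZ21}. Amrane, Bazille, Fahrenberg and Fortin \cite{ABFF} (see also the extended version \cite{ABCFFZ}) proved two assertions about sets $L$ of \emph{finite} ipomsets. If $L$ is MSO-definable, then the subsumption closure $L_{\le k}\down$ of its part of width at most $k$ is accepted by an HDA. If $L$ is accepted by an HDA, then it is MSO-definable. They proposed to study infinite ipomsets and first-order logic, and asked for a direct construction of a sentence defining $L_{\le k}\down$.

The first two directions have since met obstacles. Passemard, Amrane and Fahrenberg \cite{PAF} introduced HDAs with infinite paths. They found that Muller acceptance is stronger than B\"uchi acceptance, that neither yields subsumption-closed sets, and that neither captures all $\omega$-rational sets. They left open the characterisation of the two classes. (For \emph{partial} HDAs, in which faces may be missing, the classes coincide \cite{Oggad}.) On finite ipomsets, FO has been characterised by a temporal logic \cite{CEL} and by aperiodic categories \cite{ELZ}. In the latter paper, Erlich, Ledent and Ziemia\'nski also show that counter-free HDAs accept only FO-definable languages, and leave the converse open.

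We extend the theorem of \cite{ABFF} to infinite ipomsets, with exact characterisations for both acceptance conditions. An MSO-definable set of bounded width is accepted by a Muller HDA precisely when it is closed under refining finite prefixes. It is accepted by a B\"uchi HDA precisely when it is \emph{blockwise closed}, a decidable property defined below. Subsumption-closed sets have both properties. We also decide the converse for automata without counters, under each of the two standard definitions for nondeterministic automata \cite{DG}. Every FO-definable closed set of bounded width is accepted by an HDA whose reachability relations are aperiodic. The stronger demand, that $P$ label a loop wherever a power of $P$ does, cannot always be met. Finally, one existential set quantifier is enough to describe an HDA, and if $\varphi$ defines $L$, then a sentence of size $O(k^2|\varphi|)$ defines $L_{\le k}\down$.

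For the MSO-to-HDA direction, \cite{ABFF} goes through rational expressions and the Kleene theorem of \cite{FJSZ24}. We use a single direct construction instead. A cell is a cube whose faces are coloured by intersections of residuals of the language, subject to one inclusion for each comparable pair of faces. This adapts the universal automaton of a word language \cite{LS}; residuals of ipomset languages were used to build a different HDA in \cite{FZ}. The main property of our construction is that every consistent partial colouring of an execution extends to a total one. Reachability between two cells therefore reduces to finitely many inclusions, which gives aperiodicity. We may also prescribe colours at infinitely many points of an execution, which gives B\"uchi acceptance. The HDA-to-MSO direction passes through words of steps, as in \cite{ABCFFZ}.

Sections~\ref{se:ipoms} and~\ref{se:hda} present ipomsets and HDAs. The main theorem is stated in Section~\ref{se:mso}, and its two directions are proved in Sections~\ref{se:tohda} and~\ref{se:tomso}. Section~\ref{se:limits} examines its hypotheses.

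\section{Pomsets with Interfaces}\label{se:ipoms}

Let $\Sigma$ be a finite alphabet. An \emph{ipomset} $(P,<,\evord,S,T,\lambda)$ is a finite or countable set $P$ of events, labelled by $\lambda:P\to\Sigma$, such that:
\begin{itemize}
\item the \emph{precedence} $<$ is a strict interval order, that is, a strict partial order in which $e<f$ and $e'<f'$ imply $e<f'$ or $e'<f$;
\item the \emph{event order} $\evord$ is acyclic, and distinct events $e,f$ satisfy exactly one of $e<f$, $f<e$, $e\evord f$ and $f\evord e$;
\item the \emph{sources} $S\subseteq P$ are $<$-minimal and the \emph{targets} $T\subseteq P$ are $<$-maximal.
\end{itemize}
Events related by $\evord$ are \emph{concurrent}. The \emph{width} of $P$ is the supremum of the sizes of its $<$-antichains. If $P$ is infinite, we require that its width be finite, that each event have finitely many predecessors, and that $T$ be the set of all maximal events. These are the interval $\omega$-ipomsets of \cite{PAF} of finite width; there the maximal events are not called targets, but subsumptions must preserve them. Isomorphic ipomsets are identified. We write $\iiPoms$, $\iiPoms^\omega$ and $\iiPoms^\infty$ for the sets of finite, infinite and all ipomsets. A subscript ${\le}\,k$ restricts a set to its members of width at most $k$.

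We say that $P$ \emph{refines} $Q$, or is \emph{subsumed} by $Q$, and write $P\subsu Q$, if some bijection $h:P\to Q$ preserves labels, maps $S_P$ onto $S_Q$ and $T_P$ onto $T_Q$, and satisfies
\[
h(e)<_Q h(f)\implies e<_P f,\qquad e\evord_P f\implies h(e)\evord_Q h(f).
\]
The set of refinements of members of $L$ is $L\down$. We call $L$ a \emph{language} if $L=L\down$.

A \emph{conclist} is a finite ipomset with empty precedence and no sources or targets. We view $S_P$ and $T_P$ as conclists. If $P$ is finite and $T_P=S_Q$, the \emph{gluing} $P*Q$ identifies these two conclists, keeps the relations of $P$ and $Q$, and puts $P\setminus T_P$ before $Q\setminus S_Q$. Its sources are $S_P$ and its targets $T_Q$. For a conclist $U$ and $A\subseteq U$, the \emph{starter} ${}_A{\uparrow}U$ is $U$ with sources $U\setminus A$ and targets $U$. The \emph{terminator} $U{\downarrow}_A$ is $U$ with sources $U$ and targets $U\setminus A$. Both are called \emph{steps}, and for $A=\emptyset$ both are the \emph{identity} $\id_U$. The steps of width at most $k$ form a finite alphabet $\Omega_{\le k}$.

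An infinite gluing $P_0*P_1*\cdots$ is defined if the $P_i$ are finite, have matching interfaces and bounded width, and infinitely many are not identities. It is the union of the finite gluings, and its targets are the events which are never terminated. Finite and infinite gluing are associative and monotone for $\subsu$. The width of a gluing is the largest width of a factor, and deleting a set of events commutes with gluing.

A \emph{step decomposition} of $P$ is a non-empty word of steps whose gluing is $P$. It is \emph{sparse} if it is a single identity, or if it has no identities and alternates between starters and terminators.

\begin{lemma}[\cite{FZ,PAF}]\label{le:sparse}
Every $P\in\iiPoms^\infty$ has exactly one sparse step decomposition $\sigma(P)$.
\end{lemma}

Let $\St(e)$ and $\Te(e)$ be the positions of $\sigma(P)$ at which $e$ is started and terminated, with $\St(e)=0$ for sources and $\Te(e)=\infty$ for targets. Then $e<f$ if and only if $\Te(e)<\St(f)$.

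We need two weakenings of closure under subsumption. A \emph{factorisation} of an infinite ipomset expresses it as an infinite gluing of non-identities. A \emph{grouping} of a factorisation is obtained by gluing finite blocks of consecutive factors.

\begin{definition}
Let $L\subseteq\iiPoms^\infty$.
\begin{enumerate}
\item $L$ is \emph{finitely closed} if $Q*R\in L$ and $P\subsu Q$ imply $P*R\in L$, for all finite $P$ and $Q$.
\item A factorisation is \emph{safe} for $L$ if, for each of its groupings $P_0*P_1*\cdots$ and all $Q_i\subsu P_i$, we have $Q_0*Q_1*\cdots\in L$. The set $L$ is \emph{blockwise closed} if its finite members form a language and each infinite member has a safe factorisation.
\end{enumerate}
\end{definition}

Languages have both properties, by monotonicity of gluing. For sets of finite ipomsets, each property just says that $L$ is a language.

\begin{example}
Let $u=\loset{a\\b}$, and consider infinite gluings of $ab$, $ba$ and $u$. The set $\{u^\omega\}$ is not finitely closed. The gluings in which almost all factors are $u$ form a finitely closed set which is not blockwise closed. Those with infinitely many factors $u$ form a blockwise closed set (cut in the middle of each $u$) which is not a language.
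\end{example}

\section{Higher-dimensional automata}\label{se:hda}

A \emph{precubical set} $X$ has a set $X[U]$ of \emph{cells} for each conclist $U$, and \emph{face maps} $\delta^0_A,\delta^1_A:X[U]\to X[U\setminus A]$ for $A\subseteq U$. The maps $\delta^\nu_\emptyset$ are identities, and $\delta_A^\nu\delta_B^\nu=\delta^\nu_{A\cup B}$ and $\delta^0_A\delta^1_B=\delta^1_B\delta^0_A$ for disjoint $A,B$. We write $\ev(q)=U$ if $q\in X[U]$. The \emph{faces} of $q$ are the cells $\delta^0_A\delta^1_B(q)$, including $q$ itself. A \emph{precubical map} preserves $\ev$ and commutes with the face maps.

A \emph{path} is a sequence of consecutive \emph{upsteps} $\delta^0_A(q)\nearrow^A q$ and \emph{downsteps} $q\searrow_A\delta^1_A(q)$. These are labelled ${}_A{\uparrow}\ev(q)$ and $\ev(q){\downarrow}_A$, and are \emph{empty} if $A=\emptyset$. An infinite path must have infinitely many non-empty steps. The \emph{label} of a path is the gluing of the labels of its steps, and an identity if it has none. We write $p\xrightarrow{P}q$ if a finite path from $p$ to $q$ has label $P$.

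An \emph{HDA} $\HH$ is a finite precubical set with sets $\bot$ of start cells and $\top$ of accept cells. A finite path is accepting if it leads from $\bot$ to $\top$. Infinite paths from $\bot$ are treated as in \cite{PAF}. A \emph{B\"uchi HDA} has a further set $F$ of cells, and accepts such a path if it visits $F$ infinitely often. A \emph{Muller HDA} has a family $\mathcal F$ of sets of cells, and accepts the path if the set of cells visited infinitely often belongs to $\mathcal F$. The set $L(\HH)\subseteq\iiPoms^\infty$ of labels of accepting paths is called \emph{B\"uchi-regular} or \emph{Muller-regular} accordingly. The first notion implies the second. For sets of finite ipomsets, both are regularity in the sense of \cite{ABFF}.

A precubical set or HDA is \emph{aperiodic} if there is $n\ge1$ such that
\[
p\xrightarrow{P^n}q\iff p\xrightarrow{P^{n+1}}q
\]
for all cells $p,q$ and all finite $P$ with $S_P=T_P$. By the next lemma, the equivalence then holds for all larger $n$.

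\begin{lemma}\label{le:paths}
Suppose that $p\xrightarrow{Q}q$ in an HDA.
\begin{enumerate}
\item[(a)] Every step decomposition of $Q$ is spelled by a path from $p$ to $q$.
\item[(b)] If $P\subsu Q$, then $p\xrightarrow{P}q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting empty steps and merging neighbouring steps of the same direction gives a path which spells $\sigma(Q)$. These operations can be reversed along any other decomposition of $Q$, by passing through the appropriate faces. This proves (a). Part (b) is the closure of regular languages under subsumption \cite{FJSZ21}, applied with $\bot=\{p\}$ and $\top=\{q\}$. \qed
\end{proof}

We will use the track objects of \cite{FJSZ21}, and recall them in a form which covers infinite ipomsets. A \emph{cut} of $P$ is a map $x:P\to\{0,\half,1\}$ with finite support such that
\[
e<f\ \text{ and }\ x(f)\ne0\quad\text{imply}\quad x(e)=1 .
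\]
The three values mean unstarted, active and terminated. The cuts form a precubical set $\square^P$, where $\ev(x)=x^{-1}(\half)$ and $\delta^\nu_A$ resets the values on $A$ to $\nu$. The initial cut $s_P$ is $\half$ on $S_P$ and $0$ elsewhere. If $P$ is finite, the final cut $t_P$ is $\half$ on $T_P$ and $1$ elsewhere.

Cuts are ordered pointwise. For $x\le y$, the \emph{segment} $P[x,y]$ is the restriction of $P$ to $\{e\mid x(e)\ne1,\ y(e)\ne0\}$, with sources $\ev(x)$ and targets $\ev(y)$. It is a finite ipomset. A decomposition $P=P_1*P_2*\cdots$ determines cuts $s_P=x_0\le x_1\le\cdots$, where $x_i$ records the status of each event after $P_i$, and then $P[x_i,x_j]=P_{i+1}*\dots*P_j$. If the $P_i$ are steps, these cuts form a path in $\square^P$ with label $P$.

\begin{lemma}\label{le:cuts}
Let $x\le y\le z$ be cuts of $P$.
\begin{enumerate}
\item[(a)] $P[x,y]*P[y,z]\subsu P[x,z]$.
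\item[(b)] $x\xrightarrow{P[x,y]}y$ in $\square^P$.
\item[(c)] If $P$ is finite, then $p\xrightarrow{P}q$ in $X$ if and only if some precubical map $h:\square^P\to X$ has $h(s_P)=p$ and $h(t_P)=q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The two segments cover $P[x,z]$ and meet in $\ev(y)$, and their event orders are inherited from $P$. Let $e<f$ in $P[x,z]$. If $y(f)\ne0$, both events lie in the first segment. If $y(e)\ne1$, both lie in the second. Otherwise $y(e)=1$ and $y(f)=0$, and the gluing puts $e$ before $f$.

(b) Let $Q=P[x,y]$. Extend a cut of $Q$ by $1$ on $x^{-1}(1)$ and by $0$ on $y^{-1}(0)$. The result is a cut of $P$. Indeed, if $e<f$ and $f$ gets a non-zero value, then $y(e)=1$, and either $x(e)=1$ or both events lie in $Q$. We obtain a precubical map $\square^Q\to\square^P$ sending $s_Q$ to $x$ and $t_Q$ to $y$. Apply it to the path given by $\sigma(Q)$.

(c) Sufficiency follows from (b). Conversely, take a path with cells $q_0,\dots,q_n$ and label $P$, and let $x_0,\dots,x_n$ be the corresponding cuts. A cut $w$ is a face of $x_i$ exactly when
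\[
\text{(i) }\ w(e)\ne0\implies x_i(e)\ne0\qquad\text{and}\qquad\text{(ii) }\ x_i(e)=1\implies w(e)=1
\]
for all $e$. Condition (i) holds on a non-empty final interval of indices, and (ii) on a non-empty initial one. Let $i$ be least with (i). If $i>0$, then step $i$ starts an event $f$ with $w(f)\ne0$, and every event terminated in $x_i$ precedes $f$. So (ii) holds at $i$. The indices $i$ for which $w$ is a face of $x_i$ thus form a non-empty interval. Let $h(w)$ be the corresponding face of $q_i$. This does not depend on $i$, because $q_i,q_{i+1}$ are related by the same face map as $x_i,x_{i+1}$. Every face of $w$ is a face of the same $x_i$, so $h$ is precubical. \qed
\end{proof}

\section{MSO}\label{se:mso}

We use the logic of \cite{ABFF}, interpreted over $\iiPoms^\infty$. Its signature has binary symbols $<$ and $\evord$, and unary symbols for the labels, the sources and the targets. MSO quantifies over events and arbitrary sets of events, and FO over events only. The size $|\varphi|$ is the number of symbols of $\varphi$, a variable counting as one symbol. Our main result is as follows.

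\begin{theorem}\label{th:main}
Let $L\subseteq\iiPoms^\infty$.
\begin{enumerate}
\item If $L$ is defined by an MSO sentence $\varphi$ and $k\ge1$, then $L_{\le k}\down$ is B\"uchi-regular, and is defined by an MSO sentence of size $O(k^2|\varphi|)$.
\item $L$ is Muller-regular if and only if it is MSO-definable, of bounded width and finitely closed.
\item $L$ is B\"uchi-regular if and only if it is MSO-definable, of bounded width and blockwise closed.
\item If $L$ is a language, then it is accepted by an aperiodic B\"uchi HDA if and only if it is FO-definable and of bounded width.
\item If $L$ is Muller-regular, then it is defined by a sentence $\exists Z.\,\psi$ with $\psi$ first-order.
\end{enumerate}
All constructions are effective.
\end{theorem}

\begin{corollary}
For a language $L\subseteq\iiPoms^\infty_{\le k}$, being MSO-definable, B\"uchi-regular and Muller-regular are equivalent.
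\end{corollary}

For $L\subseteq\iiPoms$, items 1 and 5 sharpen the two assertions of \cite{ABFF}, and item 4 concerns ordinary HDAs. The set quantifier in item 5 cannot be removed, as the word language $(aa)^+$ shows.

We use the following classical facts about a set $W$ of finite or infinite words. Word automata have final states for finite words, besides their condition on infinite runs.
\begin{description}
\item[(W1)] $W$ is MSO-definable if and only if it is accepted by a B\"uchi automaton, or equivalently by a Muller automaton. Such sets have finitely many left quotients, and their inclusion is decidable \cite{Buchi62,PP}.
\item[(W2)] $W$ is FO-definable if it is recognised by a finite aperiodic monoid. It is also FO-definable if it is accepted by an aperiodic B\"uchi automaton: one in which, for some $n$ and all $u$, the words $u^n$ and $u^{n+1}$ connect the same pairs of states. If $W$ is FO-definable, there is $n_0$ such that $vu^nw\in W\iff vu^{n+1}w\in W$ for all $n\ge n_0$, all finite $u,v$ and all $w$ \cite{DG}.
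\item[(W3)] Let $W$ be an MSO-definable set of infinite words. For non-empty finite words put $u\approx u'$ if replacing $u$ by $u'$ never affects the membership in $W$ of a word $vuwz^\omega$ or $v(uw)^\omega$. Then $\approx$ has finitely many classes. They are MSO-definable, and FO-definable if $W$ is. If $u_i\approx u_i'$ for all $i$, then $u_0u_1\cdots\in W\iff u'_0u'_1\cdots\in W$ \cite{Arnold,PP}.
\end{description}

The next lemma connects ipomsets with words. For finite ipomsets, the translations come from \cite{ABFF,ABCFFZ} for MSO and from \cite{CEL} for FO. We check that they also work in the infinite case.

\begin{lemma}\label{le:transfer}
Fix $k$, and let ``definable'' refer throughout to FO or throughout to MSO.
\begin{enumerate}
\item[(a)] If $L\subseteq\iiPoms^\infty_{\le k}$ is definable, so is the set $W(L)$ of all step decompositions of its members.
\item[(b)] If a set $W$ of words over $\Omega_{\le k}$ is definable, so is $\{P\in\iiPoms^\infty_{\le k}\mid\sigma(P)\in W\}$.
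\end{enumerate}
\end{lemma}

\begin{proof}
(a) Being a step decomposition is an FO property. Represent an event by a position whose letter contains it, together with its rank in the event order of that letter. Each letter induces an increasing partial map on $\{1,\dots,k\}$, from ranks among its sources to ranks among its targets. Increasing partial maps have no non-trivial cycles, so they form an aperiodic monoid. By (W2), applied to the finite factor between two positions, FO can express that two pairs represent the same event.

Now $e<f$ holds if all positions containing $e$ precede all positions containing $f$. An event is a source if no letter starts it, and a target if no letter terminates it. Labels and event order are read from single letters. A set of events is represented by $k$ sets of positions. Formulas are then translated by induction.

(b) The finitely many identities of width at most $k$ can be listed, and the width bound is first-order. For other $P$, represent a position of $\sigma(P)$ by its kind (starter or terminator) and the $\evord$-least event which it starts or terminates. We have $\Te(e)<\St(f)$ if $e<f$, and $\St(f)<\Te(e)$ otherwise. Since steps alternate, non-sources satisfy $\St(e)<\St(f)$ if and only if some $g$ has $g<f$ and $g\not<e$. The dual formula compares terminations. So the order of positions is FO-definable in $P$. So is the letter at position $i$, which consists of the at most $k$ events with $\St(e)\le i\le\Te(e)$. A set of positions is represented by two sets of events, and we again translate by induction. \qed
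\end{proof}

In particular, finiteness is FO-definable within $\iiPoms^\infty_{\le k}$.

\section{From MSO to HDAs}\label{se:tohda}

Fix $k\ge1$. We first treat subsumption inside the logic. We then build the precubical set underlying all our automata, and equip it in turn with finite, Muller and B\"uchi acceptance.

\subsection{Defining subsumption}

For $M\subseteq\iiPoms_{\le k}$, let $M^\circ=\{Q\in M\mid \{Q\}\down\subseteq M\}$ be the largest language contained in $M$.

\begin{proposition}\label{pr:closure}
(a) If an MSO sentence $\varphi$ defines $L\subseteq\iiPoms^\infty$, then an MSO sentence of size $O(k^2|\varphi|)$ defines $L_{\le k}\down$.
(b) If $M\subseteq\iiPoms_{\le k}$ is MSO-definable, so is $M^\circ$.
\end{proposition}

\begin{proof}
Let $P\subsu Q$ through the identity map, with $Q$ of width at most $k$. We show that each of $P,Q$ can be defined in the other by fixed formulas with $O(k^2)$ set parameters. Let $\St$ and $\Te$ refer to $Q$. Colouring the events greedily in order of their start partitions $Q$ into chains $C_1,\dots,C_k$. These are also chains of $P$.

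For $i\ne j$ and $e\in C_i$, let $g_{ij}(e)$ be the event $f\in C_j$ with $\St(f)\le\St(e)\le\Te(f)$, if there is one. It is unique. Two events are concurrent in $Q$ exactly when some $g_{ij}$ maps one of them to the other. All other pairs are ordered in the same way in $P$ and $Q$.

Fix $g=g_{ij}$ and enumerate its image as $f_1<f_2<\cdots$. If $g(e)=f_m$, then
\begin{equation}\label{eq:near}
f_{m-1}<e<f_{m+2}
\end{equation}
in $Q$, and hence in $P$, whenever these events exist. The first inequality follows from $\Te(f_{m-1})<\St(f_m)\le\St(e)$. For the second, take $e'$ with $g(e')=f_{m+1}$. It starts after $e$ and lies in the same chain, so $\Te(e)<\St(e')\le\Te(f_{m+1})<\St(f_{m+2})$.

For $g$ we use twelve parameters. Four are $Y_b=\{f_m\mid m\equiv b \bmod 2\}$ and $g^{-1}(Y_b)$, for $b=0,1$. The other eight record, for each $e$, which of the four possible relations holds between $e$ and $g(e)$ in $P$, and which holds in $Q$. Work in either structure, and let $e\in g^{-1}(Y_b)$. If $g(e)<e$ is recorded for this structure, then by \eqref{eq:near}, $g(e)$ is the greatest element of $Y_b$ below $e$. Otherwise it is the least element of $Y_b$ not below $e$. So $g$ has an FO definition of constant size. Consequently, FO formulas of size $O(k^2)$ define the two relations of the other structure: use the recorded relation on pairs linked by some $g_{ij}$, and the present relation on all other pairs.

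For (a), write $<'$ and $\evord'$ for the formulas which define $Q$ in $P$. Our sentence says that there are parameters and sets $C_1,\dots,C_k$ such that
\begin{itemize}
\item $<'$ and $\evord'$, with the given labels, sources and targets, satisfy the three ipomset axioms of Section~\ref{se:ipoms};
\item the $C_i$ are $<'$-chains which cover all events;
\item ${<'}\subseteq{<}$ and ${\evord}\subseteq{\evord'}$, and $\varphi$ holds for $<'$ and $\evord'$.
\end{itemize}
Incomparability graphs of interval orders are chordal, so acyclicity of $\evord'$ reduces to the absence of cycles of length at most three. Apart from $\varphi$, these conditions are thus first-order and use $<'$ and $\evord'$ a bounded number of times. This gives the size bound. The extra requirements on infinite ipomsets hold automatically: since ${<'}\subseteq{<}$, predecessor sets stay finite and each $<'$-maximal event is a target. Hence the sentence defines $L_{\le k}\down$.

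For (b), use the formulas which define $P$ in $Q$ to say, in the same way, that a finite $Q$ has a refinement outside $M$. Then negate. \qed
\end{proof}

\subsection{The precubical set of residuals}

For $R\in\iiPoms_{\le k}$ and $K\subseteq\iiPoms^\infty_{\le k}$, the \emph{residual} of $K$ by $R$ is
\[
R\res K=\{Q\mid S_Q=T_R,\ R*Q\in K\}.
\]
Gluing is extended to sets elementwise, without taking any closure.

Let $K_1,\dots,K_m\subseteq\iiPoms^\infty_{\le k}$ be MSO-definable and finitely closed. For a conclist $U$ with $|U|\le k$, let $\KK_U$ consist of all intersections of residuals $R\res K_i$ with $T_R=U$. The empty intersection is the set of all members of $\iiPoms^\infty_{\le k}$ with sources $U$. We call the members of $\KK_U$ \emph{colours}. A residual of $K_i$ is determined by a left quotient of $W(K_i)$, so $\KK_U$ is finite and computable, by Lemma~\ref{le:transfer} and (W1). Colours are finitely closed, and $R\res K\in\KK_{T_R}$ whenever $K\in\KK_{S_R}$.

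Let $P\in\iiPoms^\infty_{\le k}$. A \emph{colouring} of a set $D$ of cuts of $P$ assigns a colour $\kappa(x)\in\KK_{\ev(x)}$ to each $x\in D$. It is \emph{consistent} if
\[
P[x,y]*\kappa(y)\subseteq\kappa(x)\qquad\text{for all $x\le y$ in $D$}.
\]

\begin{definition}
The precubical set $X=X(K_1,\dots,K_m)$ has as cells of type $U$, for $|U|\le k$, the consistent colourings of $\square^U=\{0,\half,1\}^U$. The face $\delta^\nu_A(c)$ is obtained from $c$ by fixing the coordinates in $A$ to $\nu$. The \emph{colour} of $c$ is $\col(c)=c(\half,\dots,\half)$.
\end{definition}

A face of a consistent colouring is consistent, because the fixed events occur in none of the segments concerned. So $X$ is a finite precubical set.

\begin{lemma}\label{le:colour}
Let $P\in\iiPoms^\infty_{\le k}$.
\begin{enumerate}
\item[(a)] If $c\xrightarrow{R}d$ in $X$, then $R*\col(d)\subseteq\col(c)$.
\item[(b)] Precubical maps $h:\square^P\to X$ correspond bijectively to consistent colourings $\kappa$ of $\square^P$. Here $\kappa=\col\circ h$, and $h(x)$ is the restriction of $\kappa$ to the faces of $x$.
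\item[(c)] Every consistent colouring $\kappa$ of a set $D\subseteq\square^P$ extends to a consistent colouring of $\square^P$, namely
\[
\bar\kappa(y)=\bigcap_{x\in D,\ x\le y}P[x,y]\res\kappa(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For one step, this is the consistency condition between the centre of the larger cell and one of its faces. The general case follows by induction.

(b) The faces of $x$ form a copy of $\square^{\ev(x)}$ with the same segments. So restricting $\kappa$ gives cells of $X$, and restriction commutes with the face maps. Conversely, $\col\circ h$ is consistent by (a) and Lemma~\ref{le:cuts}(b). It determines $h$, since a cell is determined by the colours of its faces.

(c) Each $\bar\kappa(y)$ is a colour. If $y\in D$, the term for $x=y$ is $\kappa(y)$, and the other terms contain it by consistency. So $\bar\kappa$ extends $\kappa$. Now let $y\le z$ and $Q\in\bar\kappa(z)$. For $x\in D$ with $x\le y$ we have $P[x,z]*Q\in\kappa(x)$. As $\kappa(x)$ is finitely closed, Lemma~\ref{le:cuts}(a) gives $P[x,y]*P[y,z]*Q\in\kappa(x)$. Hence $P[y,z]*Q\in\bar\kappa(y)$. \qed
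\end{proof}

\begin{proposition}\label{pr:finite}
Every MSO-definable language $L\subseteq\iiPoms_{\le k}$ is accepted by the HDA on $X(L)$ with $\bot=\{c\mid\col(c)\subseteq L\}$ and $\top=\{c\mid\id_{\ev(c)}\in\col(c)\}$.
\end{proposition}

\begin{proof}
Accepted ipomsets belong to $L$ by Lemma~\ref{le:colour}(a). Let $P\in L$, and give the single cut $s_P$ the colour $\id_{S_P}\res L$. Lemma~\ref{le:colour}(b,c) yields a map $h:\square^P\to X(L)$ with
\begin{equation}\label{eq:canon}
\col(h(y))=P[s_P,y]\res L\qquad\text{for all }y\ge s_P.
\end{equation}
Then $h(s_P)\in\bot$ and $h(t_P)\in\top$, so $P$ is accepted. \qed
\end{proof}

\begin{proposition}\label{pr:aperiodic}
If $K_1,\dots,K_m$ are FO-definable, then $X$ is aperiodic.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:transfer}(a) and (W2) there is $n_0\ge1$ such that
\begin{equation}\label{eq:pump}
R*P^n*R'\in K\iff R*P^{n+1}*R'\in K
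\end{equation}
whenever $n\ge n_0$, $K$ is one of the $K_i$, and the gluings are defined. This property passes to residuals and intersections, so it holds for all colours.

Let $S_P=T_P=U$ and $c,d\in X[U]$. We show that the truth of $c\xrightarrow{P^n}d$ is the same for all $n\ge n_0+2k$. We may assume that $P$ has width at most $k$ and is not an identity. Since $|S_P|=|T_P|$, it then has an event which is not a source.

Put $\pi(i)=j$ if the $i$th source of $P$ is its $j$th target. This is an increasing partial map on $U$. Let $I$ be its set of fixed points. They correspond to events which stay active throughout every power of $P$. Any other orbit is strictly monotone, so $\pi^k$ is undefined outside $I$. Write
\[
Q=P^n=P^k*P^{n-2k}*P^k .
\]
The sources of $Q$ outside $I$ belong only to the first factor, and its targets outside $I$ only to the last.

For $u,v\in\{0,\half,1\}^U$, let $x_u$ and $y_v$ be the corresponding faces of $s_Q$ and $t_Q$. A non-source of the middle factor is neither a source nor a target of $Q$. It has value $0$ in every $x_u$ and value $1$ in every $y_v$, so $y_v\le x_u$ never holds. Moreover, $x_u\le y_v$ holds exactly when $u\le v$ on $I$. By Lemmas~\ref{le:cuts}(c) and~\ref{le:colour}(b,c), we have $c\xrightarrow{Q}d$ if and only if the colouring $x_u\mapsto c(u)$, $y_v\mapsto d(v)$ is consistent. As $c$ and $d$ are themselves consistent, this means that
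\begin{equation}\label{eq:reach}
Q[x_u,y_v]*d(v)\subseteq c(u)\qquad\text{whenever $u\le v$ on $I$}.
\end{equation}

Fix such $u,v$. The segment $Q[x_u,y_v]$ arises from $Q$ by deleting the sources with $u=1$ and the targets with $v=0$, and shrinking the two interfaces to $u^{-1}(\half)$ and $v^{-1}(\half)$. The only effect on the middle factor is to delete the events of $J=\{i\in I\mid u(i)=1\text{ or }v(i)=0\}$. Hence
\[
Q[x_u,y_v]=R_1*(P-J)^{n-2k}*R_2,
\]
where $P-J$ is $P$ with $J$ deleted, and $R_1,R_2$ depend on $P,u,v$ but not on $n$. By \eqref{eq:pump}, none of the inclusions \eqref{eq:reach} depends on $n$. \qed
\end{proof}

\subsection{Muller acceptance}

An HDA contains all faces of its cells, so it cannot force a path to follow the transitions of a word automaton. A Muller condition can force this from some point on. The colours take care of the finite part before that point.

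\begin{proposition}\label{pr:muller}
Every MSO-definable, finitely closed $L\subseteq\iiPoms^\omega_{\le k}$ is Muller-regular.
\end{proposition}

\begin{proof}
Let $\Aut$ be a B\"uchi word automaton for $W(L)$. The cells of type $U$ of our HDA are the pairs $(c,\mu)$, where $c\in X(L)[U]$ and $\mu$ is any map which sends each element of $\square^U$ to a state of $\Aut$ or to a blank symbol. Faces are given by restriction. The \emph{mark} of the cell is $\mu(\half,\dots,\half)$. Call the cell \emph{good} if its mark is a state $r$ and the following hold.
\begin{enumerate}
\item[(i)] Every word accepted by $\Aut$ from $r$ is a step decomposition of a member of $\col(c)$.
\item[(ii)] If $A\ne\emptyset$ and the mark of $\delta^0_A(c,\mu)$ is a state $r'$, then $\Aut$ has a transition from $r'$ to $r$ labelled ${}_A{\uparrow}U$.
\item[(iii)] If $A\ne\emptyset$ and the mark of $\delta^1_A(c,\mu)$ is a state $r'$, then $\Aut$ has a transition from $r$ to $r'$ labelled $U{\downarrow}_A$.
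\end{enumerate}
The start cells are those with $\col(c)\subseteq L$, and $\top=\emptyset$. A set of cells belongs to $\mathcal F$ if all its members are good and one of them is marked by a B\"uchi state.

Consider an accepting path, with its empty steps deleted. From some cell $(d,\mu)$ onwards, all its cells are good. Let $R$ and $R'$ be the labels before and after that point. By (ii) and (iii), the marks from that point on form an accepting run of $\Aut$ on a decomposition of $R'$. So $R'\in\col(d)$ by (i), and $R*R'\in L$ by Lemma~\ref{le:colour}(a).

Conversely, let $P\in L$ and $\sigma(P)=P_1P_2\cdots$, with cuts $x_0<x_1<\cdots$. Take an accepting run $r_0r_1\cdots$ of $\Aut$ on this word. Colour $\square^P$ as in \eqref{eq:canon}, mark $x_i$ by $r_i$, and leave all other cuts blank. Restriction to the faces of each cut gives a precubical map into our HDA. We obtain a path with label $P$ from a start cell, and it remains to see that its $i$th cell is good for $i\ge1$.

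If $w$ is accepted from $r_i$, then $P_1\cdots P_iw\in W(L)$, which gives (i). If $\delta^0_A(x_i)=x_j$ with $A\ne\emptyset$, then $j<i$ and no event is terminated between $x_j$ and $x_i$. Sparseness forces $j=i-1$, which gives (ii). The argument for (iii) is symmetric. \qed
\end{proof}

Note that this acceptance condition is a single Rabin pair.

\subsection{B\"uchi acceptance}

For $M,N\subseteq\iiPoms_{\le k}$, let $M*N^\omega$ be the set of infinite gluings $R_0*R_1*\cdots$ with $R_0\in M$ and $R_i\in N$ for $i\ge1$.

\begin{lemma}\label{le:MN}
Let $M,N\subseteq\iiPoms_{\le k}$ be MSO-definable languages. There is a B\"uchi HDA $\HH(M,N)$ which accepts only members of $M*N^\omega$, and which accepts every ipomset with a factorisation $P_0*P_1*\cdots$ such that
\begin{equation}\label{eq:homog}
P_0*\dots*P_j\in M\quad(j\ge0),\qquad P_i*\dots*P_j\in N\quad(1\le i\le j).
\end{equation}
It is aperiodic if $M$ and $N$ are FO-definable.
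\end{lemma}

\begin{proof}
Adding the identities of width at most $k$ to $N$ changes neither the hypotheses nor $M*N^\omega$, so assume that $N$ contains them. Take $X(M,N)$ with $\top=\emptyset$ and
\[
\bot=\{c\mid\col(c)\subseteq M\},\qquad F=\{c\mid\id_{\ev(c)}\in\col(c)\subseteq N\}.
\]
By Lemma~\ref{le:colour}(a), paths from $\bot$ to $F$ have labels in $M$, and paths from $F$ to $F$ have labels in $N$. So only members of $M*N^\omega$ are accepted.

Let $P$ satisfy \eqref{eq:homog}. Let $x_j$ be the cut just before $P_j$, so that $x_0=s_P$, and put
\[
\kappa(x_j)=\big(P[x_0,x_j]\res M\big)\ \cap\bigcap_{1\le i\le j}P[x_i,x_j]\res N .
\]
This colouring is consistent, since $P[x_i,x_j]*P[x_j,x_l]=P[x_i,x_l]$ for $i\le j\le l$. We have $\kappa(x_0)\subseteq M$. For $j\ge1$, the colour $\kappa(x_j)$ contains the identity by \eqref{eq:homog}, and it is contained in $N$ because of the term $i=j$. Lemma~\ref{le:colour}(b,c) gives a precubical map which sends $x_0$ into $\bot$ and every later $x_j$ into $F$. By Lemma~\ref{le:cuts}(b), some path in $\square^P$ with label $P$ passes through all the $x_j$. Its image is accepting. The last claim is Proposition~\ref{pr:aperiodic}. \qed
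\end{proof}

We now cover $L$ by finitely many such automata, adapting B\"uchi's use of Ramsey's theorem \cite{Buchi62}.

\begin{proposition}\label{pr:buchi}
From an MSO-definable $L\subseteq\iiPoms^\omega_{\le k}$ one can construct a B\"uchi HDA $\HH$ with $L(\HH)\subseteq L$. If $L$ is blockwise closed, then $L(\HH)=L$. If $L$ is an FO-definable language, then $\HH$ is aperiodic.
\end{proposition}

\begin{proof}
Apply (W3) to $W(L)$. Two step decompositions of the same finite ipomset are $\approx$-equivalent, as exchanging them changes no gluing. For $P,Q\in\iiPoms_{\le k}$, put $P\equiv Q$ if they have the same interfaces, both or neither are identities, and their decompositions are $\approx$-equivalent. There are finitely many classes. By Lemma~\ref{le:transfer}(b) they are MSO-definable, and FO-definable if $L$ is. Replacing all factors of an infinite gluing by equivalent ones does not affect its membership in $L$.

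Call a pair $(M,N)$ of unions of classes \emph{admissible} if $M*N^\omega\subseteq L$. This is decidable by (W1). Let $\HH$ be the disjoint union of the HDAs $\HH(M^\circ,N^\circ)$, where $(M,N)$ ranges over the admissible pairs which are maximal for componentwise inclusion. These HDAs exist by Proposition~\ref{pr:closure}(b) and Lemma~\ref{le:MN}, and $L(\HH)\subseteq L$.

Let $P\in L$ have a safe factorisation $P_0*P_1*\cdots$. For finite $R$, let $E(R)$ be the union of the classes of the refinements of $R$. To each pair $i<j$ assign
\[
\big(E(P_0*\dots*P_i),\ E(P_{i+1}*\dots*P_j)\big).
\]
By Ramsey's theorem we may pass to a grouping, for which we keep the notation, such that $E(P_0*\dots*P_j)=M_0$ for all $j\ge0$ and $E(P_i*\dots*P_j)=N_0$ for all $1\le i\le j$.

The pair $(M_0,N_0)$ is admissible. Indeed, given $R_0*R_1*\cdots$ with $R_0\in M_0$ and all other $R_i\in N_0$, there are $Q_i\subsu P_i$ with $Q_i\equiv R_i$, and $Q_0*Q_1*\cdots\in L$ by safety. Choose a maximal admissible pair $(M,N)$ above $(M_0,N_0)$. Then \eqref{eq:homog} holds for $M^\circ$ and $N^\circ$, so $\HH$ accepts $P$.

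Finally, let $L$ be an FO-definable language. If $(M,N)$ is admissible, then $M\down*(N\down)^\omega\subseteq L$. This remains true after saturating $M\down$ and $N\down$ under $\equiv$. A maximal admissible pair therefore consists of languages. So $M^\circ=M$ and $N^\circ=N$ are FO-definable, and $\HH$ is aperiodic by Lemma~\ref{le:MN}. \qed
\end{proof}

The hypotheses in items 2--4 of Theorem~\ref{th:main} pass to the finite and the infinite part of $L$. We accept the finite part by Proposition~\ref{pr:finite}, with no accepting infinite paths, and the infinite part by Proposition~\ref{pr:muller} or~\ref{pr:buchi}. Taking the disjoint union proves the ``if'' directions of these items, using Proposition~\ref{pr:aperiodic} for item 4. Item 1 follows from Proposition~\ref{pr:closure}(a) and item 3, since $L_{\le k}\down$ is a language.

\section{From HDAs to MSO}\label{se:tomso}

The width of $L(\HH)$ is bounded by the largest $|\ev(q)|$ for a cell $q$ of $\HH$. It remains to prove the closure properties and definability.

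\begin{lemma}\label{le:necessary}
Muller-regular sets are finitely closed, and B\"uchi-regular sets are blockwise closed.
\end{lemma}

\begin{proof}
The finite members form a language by Lemma~\ref{le:paths}(b). Let an infinite accepting path have label $Q*R$, let $P\subsu Q$, and let $x$ be the cut between $Q$ and $R$. Along the path, every non-source is eventually started and every non-target is eventually terminated. So some finite prefix ends at a cut $y\ge x$. At both cuts, all terminated events precede all unstarted ones. Hence the prefix has label $Q*R'$ and the remainder has label $R''$, where $R=R'*R''$. By Lemma~\ref{le:paths}(b), we may replace the prefix by a path with the same ends and label $P*R'$. The result is an accepting path for $P*R$.

Now take an infinite accepting path of a B\"uchi HDA, and cut it at infinitely many visits to $F$ separated by non-empty steps. This gives a factorisation of its label. For any grouping and any refinements of the factors, Lemma~\ref{le:paths}(b) lets us replace the corresponding subpaths while keeping their ends. The new path still visits $F$ infinitely often, so the factorisation is safe. \qed
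\end{proof}

\begin{proposition}\label{pr:tologic}
For every Muller HDA $\HH$, the set $L(\HH)$ is defined by a sentence $\exists Z.\,\psi$ with $\psi$ first-order. If $\HH$ is an aperiodic B\"uchi HDA, then $L(\HH)$ is FO-definable.
\end{proposition}

\begin{proof}
Define a word automaton $\Aut$ whose states are the pairs $(q,V)$ of a cell and a set of cells. For a step $D$, there is a $D$-transition from $(p,V')$ to $(q,V)$ if some path from $p$ to $q$ has label $D$ and visits exactly the cells in $V$. The initial states are the $(q,\emptyset)$ with $q\in\bot$, and the final states are those with $q\in\top$. An infinite run is accepting if the union of the sets $V$ which occur infinitely often belongs to $\mathcal F$. Splitting a path into maximal blocks of steps of one direction shows that $P\in L(\HH)$ if and only if $\Aut$ accepts $\sigma(P)$.

If $\HH$ is a B\"uchi HDA, then $\Aut$ is a B\"uchi automaton, whose B\"uchi states are those with $V\cap F\ne\emptyset$. Let $u$ be a non-empty word. If $uu$ is not a step decomposition, there is no run on $u^n$ for $n\ge2$. Otherwise let $R$ be the gluing of $u$. By Lemma~\ref{le:paths}(a), the word $u^{n+1}$ leads from $(p,V')$ to $(q,V)$ if and only if there is a cell $p'$ such that $p\xrightarrow{R^n}p'$ and $u$ leads from $(p',\emptyset)$ to $(q,V)$. So $\Aut$ is aperiodic if $\HH$ is. The second claim now follows from (W2) and Lemma~\ref{le:transfer}(b).

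For the first claim we use Thomas's idea of coding a run by one set \cite{Thomas82}. Replace $\Aut$ by an equivalent B\"uchi automaton with states $1,\dots,n$. Cut $\sigma(P)$ into consecutive blocks, each ending with its $(n+4)$th starter. A finite word may leave a remainder with fewer starters. The finitely many sparse words without a complete block are listed separately. If a run enters a block in state $r$, write the bits
\[
1\,1\,0^r\,1\,0^{n+1-r}
\]
on the starters of that block. Write zeros on the remainder. The factor $11$ occurs exactly at the beginnings of blocks, and blocks have length at most $2n+8$. So an FO sentence can say that the bits have this form, that the first state is initial, and that each block leads from its own state to that of the next block. It can also express acceptance: either the last block and the remainder lead to a final state, or infinitely many blocks can be crossed, between their two coded states, through a B\"uchi state.

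In Lemma~\ref{le:transfer}(b), distinct starters are represented by distinct events. Translate the FO sentence as there, reading the bit of a starter as membership of its event in $Z$. This gives $\psi$. \qed
\end{proof}

This completes the proof of Theorem~\ref{th:main}. The constructions also give a decision procedure and a rational description of the B\"uchi class.

\begin{corollary}
(a) It is decidable whether a Muller HDA is equivalent to some B\"uchi HDA.
(b) A subset of $\iiPoms^\omega$ is B\"uchi-regular if and only if it is a finite union of sets $M*N^\omega$, where $M,N\subseteq\iiPoms$ are regular languages with $M*N\subseteq M$ and $N*N\subseteq N$.
\end{corollary}

\begin{proof}
For (a), apply Proposition~\ref{pr:buchi} to the set $L$ of infinite ipomsets accepted. By Lemma~\ref{le:necessary}, $L$ is B\"uchi-regular exactly when $L\subseteq L(\HH)$. This is decidable by Proposition~\ref{pr:tologic}, Lemma~\ref{le:transfer}(a) and (W1).

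For (b), given a B\"uchi HDA and $q\in F$, let $M$ and $N$ be the labels of the paths from $\bot$ to $q$ and from $q$ to $q$, and take the union over $q$. Conversely, the two inclusions give every member of $M*N^\omega$ a factorisation satisfying \eqref{eq:homog}, so $\HH(M,N)$ accepts exactly $M*N^\omega$. \qed
\end{proof}

\section{On the hypotheses}\label{se:limits}

For word automata, aperiodicity may be replaced without loss of expressive power by the stronger form of counter-freeness in which every root of a loop is a loop \cite{DG}. This fails for HDAs. Our example is a variant of the one used in \cite{ELZ} to show that subsumption closure does not preserve FO.

\begin{proposition}
Some FO-definable language $L\subseteq\iiPoms_{\le2}$ is accepted by no HDA in which $q\xrightarrow{P^m}q$ implies $q\xrightarrow{P}q$ for all $q$, $P$ and $m\ge1$.
\end{proposition}

\begin{proof}
Let $v=\loset{a\\a}$, and let $L$ consist of the finite gluings of $v$, $aa$ and $aaa$. It is a language, since the only proper refinement of $v$ is $aa$. It consists of the sequences of factors $a$ and $v$ in which every factor $a$ is adjacent to another factor $a$, so it is FO-definable.

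Suppose that an HDA as in the statement accepts $L$. For large $n$, an accepting path for $v^n$ visits the same cell $q$ after $v^i$ and after $v^j$, for some $1\le i<j<n$. By Lemma~\ref{le:paths}(b), $a^{2(j-i)}$ labels a loop at $q$, and hence so does $a$. Then $v^i*a*v^{n-i}\notin L$ is accepted. \qed
\end{proof}

Next, item 4 of Theorem~\ref{th:main} does not extend from languages to blockwise closed sets.

\begin{proposition}
Some FO-definable B\"uchi-regular set is accepted by no aperiodic B\"uchi HDA.
\end{proposition}

\begin{proof}
Let $\Sigma=\{a,b,c\}$, and let $u$ and $v$ be the conclists whose labels read $ab$ and $abab$ along the event order. A \emph{component} of an ipomset is a connected component of its concurrency relation. Call it \emph{exceptional} if it is none of $a,b,c,v$. Let $B$ be the set of finite gluings of $a,b,c,v$ which have a refinement in $c(abba)^*abc$. Let $L$ consist of the infinite ipomsets without sources whose components have at most four events, and which have infinitely many exceptional components or only finitely many occurrences of factors in $B$.

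The component $v$ can stand for any four consecutive letters of a word in $(abba)^*ab$. So the part of $B$ between the two $c$'s is recognised by the four-state cycle labelled $abba$, with a $v$-loop at each state. This automaton is aperiodic because $abba$ is primitive. Components have bounded size and are linearly ordered by precedence, so $L$ is FO-definable by (W2).

We check that $L$ is blockwise closed, and hence B\"uchi-regular. If $P\in L$ has infinitely many exceptional components, cut each of them at a point where two events are active. Blockwise refinement of any grouping keeps infinitely many of these pairs concurrent. Their new components are still exceptional, because $v$ refines only itself. So this factorisation is safe. For any other $P\in L$, all refinements lie in $L$. Indeed, if a refinement has finitely many exceptional components, then almost all its factors in $B$ come from factors of $P$ in $B$.

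Suppose that an aperiodic B\"uchi HDA accepts $L$. For large $n$, take an accepting path for $(cv^n)^\omega\in L$. We have $u^{2n}\subsu v^n$ and $(abba)^nab\subsu u^{2n+1}$. By Lemma~\ref{le:paths}(b) and aperiodicity, any subpath labelled $v^n$ can therefore be replaced by one labelled $(abba)^nab$. Do this infinitely often, while sparing infinitely many visits to $F$. The new path is accepting, but its label is not in $L$. \qed
\end{proof}

Finally, the width bound in item 1 must be imposed before taking the closure. The conclists which read a word of $(ab)^+$ along the event order form an FO-definable set $L$. The words in $L\down$ are the non-empty words with equally many $a$'s and $b$'s, so $L\down$ is not MSO-definable. If $L$ is already closed, however, the bound can be dropped by allowing unbounded dimension.

\begin{proposition}\label{pr:unbounded}
Every MSO-definable language $L\subseteq\iiPoms$, of bounded width or not, is accepted by a precubical set with start and accept cells which has finitely many cells in each dimension.
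\end{proposition}

\begin{proof}
Let $L$ be defined by a sentence of quantifier rank $r$, and fix a conclist $U$. If $T_R=S_Q=U$, then $R*Q$ is obtained by a quantifier-free interpretation from the marked disjoint union of $R$ and $Q$, with constants for the two copies of $U$. The rank-$r$ MSO theory of such a union is determined by those of its two parts \cite{Makowsky}. Hence $R\res L$ depends only on the rank-$r$ theory of $R$ with these constants, and there are finitely many such theories.

Define $\KK_U$ and $X(L)$ as before, for finite ipomsets of any width. Each $\KK_U$, and so each $X(L)[U]$, is finite. The proofs of Lemma~\ref{le:colour} and Proposition~\ref{pr:finite} do not use the width bound and apply unchanged. \qed
\end{proof}

\section{Conclusion}

The correspondence between HDAs and MSO extends to infinite behaviours, and the difference between B\"uchi and Muller acceptance is exactly the difference between blockwise and finite closure. For subsumption-closed sets, the same construction matches first-order logic with aperiodic HDAs.

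We have not tried to minimise the automata. If $L$ has $n$ residuals, our bound on the number of cells of $X(L)$ of a given $d$-dimensional type is $2^{n3^d}$, and we do not know how large an aperiodic HDA must be. We also give no converse to Proposition~\ref{pr:unbounded}. One would need a finitely presented class of HDAs of unbounded dimension with exactly the power of MSO.

\end{document}
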